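\documentclass[11pt, parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{ass}{Assumption}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\e}{\mathrm{e}}
\newcommand*{\osc}{\mathrm{osc}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Convergence Rate for Degenerate Diffusions via Local Velocity Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\small\textsc{Abstract}.
We give a short proof of the theorem of Bertram and Grothaus on the $L^2$-convergence rate of degenerate diffusion semigroups with multiplicative noise. Essential m-dissipativity of the Kolmogorov operator follows from one cut-off estimate. The rate follows from a modified norm made of finitely many compactly supported velocity moments. The proof needs no symmetry or third derivatives of the kinetic energy and no growth bound on the derivatives of the diffusion matrix. It also improves the rate: the two weak Poincaré functions enter through their maximum instead of a product.
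\end{abstract}

{\small\textbf{Keywords:} Kolmogorov operator, weak Poincaré inequality, hypocoercivity, velocity moments, essential m-dissipativity}

\section{Introduction and main results}

Hypocoercivity, as systematized by Villani \cite{Vil}, quantifies the return to equilibrium of dynamics which dissipate in only some of their variables. Its $L^2$-version is due to Hérau \cite{Her} and to Dolbeault, Mouhot and Schmeiser \cite{DMS}; the domain questions for Kolmogorov operators were treated by Grothaus and Stilgenbauer \cite{GS}. When there is no spectral gap, the weak Poincaré inequalities of Röckner and Wang \cite{RW} can take its place. This was carried out by Hu and Wang \cite{HW} for Gaussian velocities, by Grothaus and Wang \cite{GW} for more general kinetic energies, and by Bertram and Grothaus \cite{BG} for multiplicative noise. Other approaches combine weighted inequalities with a modified norm \cite{BDZ}, or with time averages and a divergence equation in space-time \cite{Die,BSWW}. For recent work on the exponential case see \cite{FLL,CGP}. Here we give a short and self-contained proof of the main theorem of \cite{BG}, in a stronger form.

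The dynamics in question is the Itô equation
\begin{equation}\label{eq:sde}
\begin{aligned}
\dd X_t&=Q\nabla\Psi(Y_t)\,\dd t,\\
\dd Y_t&=\bigl(\dv\Sigma-\Sigma\nabla\Psi\bigr)(Y_t)\,\dd t-Q^*\nabla\Phi(X_t)\,\dd t+\sqrt{2\Sigma(Y_t)}\,\dd B_t
\end{aligned}
\end{equation}
on $E=\R^{d_1}\times\R^{d_2}$, with a constant matrix $Q\in\R^{d_1\times d_2}$. Its Kolmogorov operator is $L=S-A$, where
\[
Sf=\dv_y(\Sigma\nabla_yf)-\Sigma\nabla\Psi\cdot\nabla_yf,
\qquad
Af=Q^*\nabla\Phi\cdot\nabla_yf-Q\nabla\Psi\cdot\nabla_xf .
\]
Write $Z(V)=\int\e^{-V}$ for a potential $V$, and set
\[
\mu_1=Z(\Phi)^{-1}\e^{-\Phi(x)}\,\dd x,\qquad
\mu_2=Z(\Psi)^{-1}\e^{-\Psi(y)}\,\dd y,\qquad
\mu=\mu_1\otimes\mu_2 .
\]
We use the notation $\nu(f)=\int f\,\dd\nu$, $\Var_\nu(f)=\nu(f^2)-\nu(f)^2$ and $\|f\|_\osc=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$.

There are two things to prove: that the closure of $L$ generates a semigroup on $L^2(\mu)$, and that this semigroup converges at the claimed rate. The first requires the following conditions.

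\begin{ass}[$\Phi$1]
$\Phi:\R^{d_1}\to\R$ is locally Lipschitz and $Z(\Phi)<\infty$.
\end{ass}

\begin{ass}[$\Psi$]
$\Psi\in C^1(\R^{d_2})$ has a locally Lipschitz gradient, $Z(\Psi)<\infty$, and for every $\eps>0$ there is $K_\eps<\infty$ with
$|\nabla^2\Psi|\le\eps|\nabla\Psi|^2+K_\eps$ almost everywhere.
\end{ass}

\begin{ass}[$\Sigma$]
$\Sigma:\R^{d_2}\to\R^{d_2\times d_2}$ is symmetric and locally Lipschitz, and $c_\Sigma^{-1}I\le\Sigma\le c_\Sigma I$ for some $1\le c_\Sigma<\infty$.
\end{ass}

\begin{thm}\label{thm:gen}
Assume \textup{($\Phi$1)}, \textup{($\Psi$)} and \textup{($\Sigma$)}. Then $(L,C_c^\infty(\R^{d_1})\otimes C_c^\infty(\R^{d_2}))$ is essentially m-dissipative on $L^2(\mu)$. The contraction semigroup $(T_t)_{t\ge0}$ generated by its closure $(L,D(L))$ leaves $\mu$ invariant, and $a\le f\le b$ implies $a\le T_tf\le b$ for $a,b\in\R$. In particular, it is sub-Markovian and conservative.
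\end{thm}

For the convergence rate we treat both potentials alike.

\begin{ass}[$\Phi$2]
Assumption ($\Psi$) holds with $\Phi$ and $d_1$ in place of $\Psi$ and $d_2$.
\end{ass}

\begin{thm}\label{thm:main}
Assume \textup{($\Phi$2)}, \textup{($\Psi$)} and \textup{($\Sigma$)}, and let $QQ^*$ be invertible. Then there are decreasing functions $\alpha_\Phi,\alpha_\Psi:(0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{eq:wpi}
\begin{aligned}
\Var_{\mu_1}(g)&\le\alpha_\Phi(r)\,\mu_1(|\nabla g|^2)+r\|g\|_\osc^2,&& r>0,\ g\in C_b^1(\R^{d_1}),\\
\Var_{\mu_2}(g)&\le\alpha_\Psi(r)\,\mu_2(|\nabla g|^2)+r\|g\|_\osc^2,&& r>0,\ g\in C_b^1(\R^{d_2}).
\end{aligned}
\end{equation}
There are $c_1,c_2\in(0,\infty)$, depending only on $Q,\Sigma,\Phi,\Psi$, such that for every such pair of functions
\begin{equation}\label{eq:decay}
\Var_\mu(T_tf)\le c_1\,\xi(t)\,\|f\|_\osc^2,\qquad t\ge0,\ f\in L^\infty(\mu),
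\end{equation}
where $\alpha=\max\{\alpha_\Phi,\alpha_\Psi\}$ and
\begin{equation}\label{eq:xi}
\xi(t)=\inf\bigl\{r>0:\ c_2t\ge\alpha(r)\log(1/r)\bigr\}.
\end{equation}
\end{thm}

\begin{remark}
\begin{enumerate}
\item \emph{Theorem \ref{thm:main} contains \cite[Theorem 1.2]{BG}.} The hypotheses there include ($\Sigma$) and the invertibility of $QQ^*$. They also require both potentials to be $C^2$, with $Z(V)<\infty$ and $|\nabla^2V|\le K(1+|\nabla V|^\tau)$ for some $\tau\in[1,2)$. By Young's inequality this gives ($\Phi$2) and ($\Psi$). The conclusion there is \eqref{eq:decay} with $\alpha(r)$ in \eqref{eq:xi} replaced by
\begin{equation}\label{eq:old}
\alpha_1(r)^2\,\alpha_2\bigl(r/\alpha_1(r)^2\bigr),
\end{equation}
where $\alpha_1,\alpha_2\ge1$ equal $\alpha_\Phi,\alpha_\Psi$ up to constant factors. Since $\alpha_2$ is decreasing, \eqref{eq:old} is at least $\max\{\alpha_1(r),\alpha_2(r)\}\ge\kappa\alpha(r)$ for some $\kappa>0$. So our estimate implies that of \cite{BG}, with $\kappa c_2$ in place of $c_2$.

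The remaining hypotheses of \cite{BG} are not needed. They are the growth and integrability conditions on $\nabla\Sigma$, the growth bound on $\nabla\Phi$, the lower bound on $\Phi$, the form $\Psi(y)=\psi(|\Lambda y-a|^2)$, and the condition on the third derivatives of $\Psi$. Likewise, Theorem \ref{thm:gen} covers \cite[Theorem 1.1]{BG}, whose hypotheses force $\nabla\Psi$ to be locally Lipschitz (see \cite[Remark 2.4(ii)]{GN}; this fact is not used below).

\item The rate \eqref{eq:xi} has the form obtained in \cite{RW} for reversible diffusions. For bounded $\alpha_\Psi$ it is the improvement hoped for in \cite[Remark 1.1(1)]{GW}. That the slower of the two mechanisms sets the rate agrees with the results of \cite{BDZ} for power-law potentials under moment conditions.

\item Let $a,b>0$. The two families of examples in \cite{BG} are of the following types.
\begin{enumerate}[(i)]
\item If $\alpha_\Phi(r)=O(\log^a(1/r))$ and $\alpha_\Psi(r)=O(\log^b(1/r))$ as $r\to0$, then $\xi(t)=O(\exp(-ct^\omega))$ with $\omega=1/(1+\max\{a,b\})$. From \eqref{eq:old} one gets $\omega=1/(1+2a+b)$.
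\item If $\alpha_\Phi(r)=O(r^{-a})$ and $\alpha_\Psi(r)=O(r^{-b})$, then $\xi(t)=O((t^{-1}\log t)^\omega)$ with $\omega=1/\max\{a,b\}$. From \eqref{eq:old} one gets $\omega=1/(2a+b+2ab)$.
\end{enumerate}
\end{enumerate}
\end{remark}

Several ingredients of the proof are known. The two-scale cut-off in Section \ref{sec:gen} is the one used by Helffer and Nier \cite[Proposition 5.5]{HN} for smooth potentials and Gaussian velocities; we replace their use of hypoellipticity by Friedrichs' lemma \cite{Fri}. Lemma \ref{lem:villani} is a variant of \cite[Lemma A.24]{Vil}, and Lemma \ref{lem:elliptic} is a standard elliptic estimate, see \cite{DMS,CHSG}. Our modified norm couples a density to a flux through a resolvent, as in \cite{Her,DMS}. Compactly supported test functions dual to the first velocity moments were used by Dietert \cite{Die}.

In these works the density is the average over all velocities. The simplification here comes from taking a \emph{local} average for the density as well. The Poincaré inequality on a single ball then bounds every error term by $\|\nabla_yf\|$, so the modified norm does not depend on $r$, and each inequality in \eqref{eq:wpi} is applied once, at the end. The abstract framework, the subordination lemma and the auxiliary operator bounds of \cite{GW,BG} are not needed, nor is a space-time divergence equation. All the lemmas just mentioned are proved below. Beyond basic calculus of Sobolev functions and semigroups, we use only the Lumer--Phillips theorem and the Poincaré inequality on a ball.

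\section{Essential m-dissipativity of the Kolmogorov operator}\label{sec:gen}

\subsection{Preliminaries}

In this section we assume ($\Phi$1), ($\Psi$) and ($\Sigma$). Functions are real-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$, also for vector- and matrix-valued functions. We regard $L^2(\mu_1)$ as a subspace of $L^2(\mu)$. The letter $C$ denotes constants which depend only on $Q,\Sigma,\Phi,\Psi$. Every function in $C_c^\infty(E)$ is a $C^2$-limit of functions in $C_c^\infty(\R^{d_1})\otimes C_c^\infty(\R^{d_2})$ supported in a common compact set. Hence we may work with the domain $C_c^\infty(E)$.

If $f$ is smooth, $g$ is locally Lipschitz and one of them has compact support, integration by parts gives
\begin{equation}\label{eq:form}
(Sf,g)=-(\Sigma\nabla_yf,\nabla_yg),\qquad
(Af,g)=(Q\nabla_yf,\nabla_xg)-(\nabla_xf,Q\nabla_yg).
\end{equation}
In particular, for $f\in C_c^\infty(E)$,
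\begin{equation}\label{eq:diss}
-(Lf,f)\ge c_\Sigma^{-1}\|\nabla_yf\|^2 .
\end{equation}
So $L$ is dissipative and closable, $\nabla_y$ is continuous in the graph norm of $L$, and \eqref{eq:diss} extends to $D(L)$.

\begin{lem}\label{lem:villani}
Let $V:\R^d\to\R$ satisfy \textup{($\Psi$)} and let $\nu=\e^{-V}\dd x$. Then there is $C_V<\infty$ such that
$\nu(h^2|\nabla V|^2)\le C_V\,\nu(h^2+|\nabla h|^2)$ for all $h\in C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
We have $\Delta V\le\frac14|\nabla V|^2+K$ for some $K$. Integrating by parts,
\[
\nu(h^2|\nabla V|^2)=\nu(h^2\Delta V+2h\nabla h\cdot\nabla V)
\le\tfrac12\nu(h^2|\nabla V|^2)+K\nu(h^2)+4\nu(|\nabla h|^2).\qedhere
\]
\end{proof}

Let $J_\eps g=j_\eps*g$ be a standard mollification on $E$.

\begin{lem}[Friedrichs]\label{lem:friedrichs}
If $a$ is locally Lipschitz and $g\in L^2_{\mathrm{loc}}(E)$, then $a\,\partial_kJ_\eps g-J_\eps(a\,\partial_kg)\to0$ in $L^2_{\mathrm{loc}}(E)$ as $\eps\to0$. Here $a\,\partial_kg$ is the distribution $\partial_k(ag)-g\,\partial_ka$.
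\end{lem}

\begin{proof}
The claim is local, so let $a$ be Lipschitz and $g\in L^2(E,\dd z)$. The difference equals
\[
\int\bigl(a(z)-a(z')\bigr)(\partial_kj_\eps)(z-z')\,g(z')\,\dd z'+J_\eps(g\,\partial_ka)(z).
\]
Since $\int|z||\partial_kj_\eps(z)|\,\dd z$ does not depend on $\eps$, these operators are uniformly bounded on $L^2(E,\dd z)$. They tend to zero on the dense set $C_c^\infty(E)$.
\end{proof}

\subsection{Essential m-dissipativity by a cut-off estimate}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $g\in L^2(\mu)$ satisfy $(g,(I-L)\phi)=0$ for all $\phi\in C_c^\infty(E)$. By the Lumer--Phillips theorem, the first claim follows if $g=0$.

\emph{Step 1: Mollification.} By approximation, the relation persists for compactly supported Lipschitz $\phi$ with bounded $\nabla_y^2\phi$. Taking $\phi=\e^{\Phi+\Psi}\varphi$ with $\varphi\in C_c^\infty(E)$ shows that $g=(S+A)g$ in the sense of distributions, that is,
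\[
g=\dv_y\bigl(\Sigma\nabla_yg+g\,Q^*\nabla\Phi\bigr)-\beta\cdot\nabla g,
\qquad\beta=(Q\nabla\Psi,\Sigma\nabla\Psi).
\]
Hence $g_\eps=J_\eps g$ solves
\begin{equation}\label{eq:moll}
(I-S-A)g_\eps=p_\eps+\dv_yq_\eps,
\end{equation}
where
\begin{align*}
p_\eps&=\beta\cdot\nabla g_\eps-J_\eps(\beta\cdot\nabla g),\\
q_\eps&=J_\eps(\Sigma\nabla_yg)-\Sigma\nabla_yg_\eps+J_\eps(g\,Q^*\nabla\Phi)-g_\eps Q^*\nabla\Phi .
\end{align*}
Both tend to zero in $L^2_{\mathrm{loc}}$, by Lemma \ref{lem:friedrichs} and because $\nabla\Phi$ is locally bounded.

\emph{Step 2: Cut-off.} Let $\chi_n(x)$ and $\eta_m(y)$ be smooth, compactly supported and $[0,1]$-valued, equal to $1$ on the balls of radius $n$ and $m$ about the origin, with $|\nabla\chi_n|\le1/n$ and $|\nabla\eta_m|\le1/m$. Put
\[
\zeta=\chi_n\eta_m,\qquad K=\operatorname{supp}\zeta,\qquad v=\zeta g_\eps,\qquad\|v\|_y^2=\|v\|^2+\|\nabla_yv\|^2 .
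\]
By \eqref{eq:form} and the product rule,
\begin{align*}
-(Sg_\eps,\zeta^2g_\eps)&=(\Sigma\nabla_yv,\nabla_yv)-\mu(g_\eps^2\,\Sigma\nabla_y\zeta\cdot\nabla_y\zeta),\\
-(Ag_\eps,\zeta^2g_\eps)&=\mu(g_\eps^2\,\zeta A\zeta).
\end{align*}
So pairing \eqref{eq:moll} with $\zeta^2g_\eps$ gives
\begin{align*}
c_\Sigma^{-1}\|v\|_y^2\le{}&\mu\bigl(g_\eps^2\chi_n^2\,(\Sigma\nabla\eta_m-\eta_mQ^*\nabla\Phi)\cdot\nabla\eta_m\bigr)\\
&+(v\,Q\nabla\Psi,\,g_\eps\eta_m\nabla\chi_n)+(p_\eps+\dv_yq_\eps,\,\zeta v).
\end{align*}
The first term is at most $C_nm^{-1}\|1_Kg_\eps\|^2$, with $C_n$ independent of $m$ and $\eps$, since $\nabla\Phi$ is bounded on the support of $\chi_n$. The second is at most $Cn^{-1}\|v\|_y\|1_Kg_\eps\|$, by Lemma \ref{lem:villani} in the variable $y$. After an integration by parts in $y$, the third is $o(1)\|v\|_y$ as $\eps\to0$ with $n,m$ fixed. We absorb the factors $\|v\|_y$ by Young's inequality and let $\eps\to0$, which leaves
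\[
\|\chi_n\eta_mg\|^2\le C\Bigl(\frac{C_n}{m}+\frac1{n^2}\Bigr)\|g\|^2 .
\]
Letting $m\to\infty$ and then $n\to\infty$ yields $g=0$.

\emph{Step 3: Markov property.} Let $F\in C^2(\R)$ be convex with bounded $F''$. For $f\in C_c^\infty(E)$, \eqref{eq:form} gives
\[
(Lf,F'(f))=-\mu\bigl(F''(f)\,\Sigma\nabla_yf\cdot\nabla_yf\bigr)\le0 .
\]
As $F'$ is Lipschitz, $(Lf,F'(f))\le0$ for all $f\in D(L)$. Therefore $\mu(F(T_tf))\le\mu(F(f))$ for $f\in D(L)$, and by density for $f\in L^2(\mu)$. The choices $F(s)=\pm s$ give invariance of $\mu$. A function $F\ge0$ with zero set $[a,b]$ gives the last claim.
\end{proof}

\section{The framework of local moments}\label{sec:moments}

From now on the hypotheses of Theorem \ref{thm:main} are in force. We first collect what is needed in the variable $x$. Let $H^1$ be the closure of $C_c^\infty(\R^{d_1})$ in the norm $\|h\|_{H^1}^2=\|h\|^2+\|\nabla h\|^2$. The formal adjoint of $\partial_i$ in $L^2(\mu_1)$ is $\partial_i^*=-\partial_i+\partial_i\Phi$, and Lemma \ref{lem:villani} gives
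\begin{equation}\label{eq:adj}
\|\partial_i^*h\|\le C\|h\|_{H^1},\qquad h\in H^1 .
\end{equation}
Let $(G,D(G))$ be the closure in $L^2(\mu_1)$ of $\Delta-\nabla\Phi\cdot\nabla=-\sum_i\partial_i^*\partial_i$ on $C_c^\infty(\R^{d_1})$. This is the operator $L$ for the data $(\Phi,I)$ in place of $(\Psi,\Sigma)$ when the first variable is absent. The proof of Theorem \ref{thm:gen} applies to it, with $A=0$ and $\chi_n=1$. Hence $R=(I-G)^{-1}=\int_0^\infty\e^{-t}\e^{tG}\,\dd t$ exists, and
\begin{equation}\label{eq:osc}
\|Rh\|_\osc\le\|h\|_\osc .
\end{equation}

\begin{lem}\label{lem:elliptic}
Let $u\in D(G)$. Then $u$ and all $\partial_iu$ lie in $H^1$, we have $-Gu=\sum_i\partial_i^*\partial_iu$ and $-(Gu,u)=\|\nabla u\|^2$, and
\[
\sum_i\|\partial_iu\|_{H^1}^2\le C\bigl(\|\nabla u\|^2+\|Gu\|^2\bigr).
\]
\end{lem}

\begin{proof}
Let $u\in C_c^\infty(\R^{d_1})$. The two identities are clear. Pairing $\nabla Gu=G\nabla u-\nabla^2\Phi\,\nabla u$ with $-\nabla u$ gives Bochner's formula $\|Gu\|^2=\|\nabla^2u\|^2+(\nabla^2\Phi\,\nabla u,\nabla u)$. By ($\Phi$2) and Lemma \ref{lem:villani} applied to each $\partial_iu$,
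\[
\|\nabla^2u\|^2\le\|Gu\|^2+\eps C_\Phi\bigl(\|\nabla u\|^2+\|\nabla^2u\|^2\bigr)+K_\eps\|\nabla u\|^2 .
\]
Choosing $\eps C_\Phi=\frac12$ proves the estimate. All claims pass to the closure, using \eqref{eq:adj}.
\end{proof}

We turn to the variable $y$.

\begin{defn}
For $\theta\in C_c^\infty(\R^{d_2})$, the \emph{local moment} $P_\theta:L^2(\mu)\to L^2(\mu_1)$ is the bounded operator
\[
P_\theta f(x)=\int f(x,y)\,\theta(y)\,\mu_2(\dd y).
\]
\end{defn}

If $\mu_2(\theta)=0$, we may subtract from $f(x,\cdot)$ its mean over a ball containing the support of $\theta$. On this ball $\mu_2$ is comparable to Lebesgue measure. The Poincaré inequality on the ball, integrated in $x$, therefore gives
\begin{equation}\label{eq:local}
\|P_\theta f\|\le C_\theta\|\nabla_yf\|\qquad\text{for } f\in D(L),\ \text{ if }\mu_2(\theta)=0 .
\end{equation}

\begin{lem}\label{lem:theta}
There are $\theta_0,\dots,\theta_{d_1}\in C_c^\infty(\R^{d_2})$ such that, with $e_i$ the unit vectors of $\R^{d_1}$,
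\[
\mu_2(\theta_0)=1,\quad\mu_2(Q\nabla\theta_0)=0,
\qquad
\mu_2(\theta_i)=0,\quad\mu_2(Q\nabla\theta_i)=e_i\quad(1\le i\le d_1).
\]
\end{lem}

\begin{proof}
We show that the linear map $\theta\mapsto(\mu_2(\theta),\mu_2(Q\nabla\theta))=(\mu_2(\theta),\mu_2(\theta\,Q\nabla\Psi))$ is onto $\R\times\R^{d_1}$. Otherwise $a+Q^*b\cdot\nabla\Psi\equiv0$ for some $(a,b)\ne0$. Then $b\ne0$, so $Q^*b\ne0$, and $\Psi$ is affine on every line parallel to $Q^*b$. By Tonelli's theorem $Z(\Psi)=\infty$, a contradiction.
\end{proof}

We fix these functions and write $P_i=P_{\theta_i}$. The next lemma says that along the semigroup, $\rho=P_0f$ and $m_i=P_if$ solve $\partial_t\rho=0$ and $\partial_tm_i=\partial_i\rho$, up to errors of size $\|\nabla_yf\|$ in the dual of $H^1$.

\begin{lem}\label{lem:moments}
For $f\in D(L)$, $h\in H^1$ and $1\le i\le d_1$,
\begin{align}
|(P_0Lf,h)|&\le C\|\nabla_yf\|\,\|h\|_{H^1},\label{eq:m0}\\
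|(P_iLf,h)-(P_0f,\partial_i^*h)|&\le C\|\nabla_yf\|\,\|h\|_{H^1}.\label{eq:m1}
\end{align}
\end{lem}

\begin{proof}
By continuity we may take $f$ and $h$ smooth with compact support. Let $\theta$ be one of $\theta_0,\dots,\theta_{d_1}$, and let $\vartheta_k$ be the $k$-th component of $Q\nabla\theta$. By \eqref{eq:form} and an integration by parts in $x$,
\[
(P_\theta Lf,h)=(Lf,h\theta)=\sum_{k=1}^{d_1}(P_{\vartheta_k}f,\partial_k^*h)-\bigl(\nabla_yf,\ \theta\,Q^*\nabla h+h\,\Sigma\nabla\theta\bigr).
\]
The last term is bounded by $C\|\nabla_yf\|\|h\|_{H^1}$. Since $\vartheta_k-\mu_2(\vartheta_k)\theta_0$ has mean zero, \eqref{eq:local} and \eqref{eq:adj} allow us to replace $P_{\vartheta_k}f$ by $\mu_2(\vartheta_k)P_0f$ with an error of the same size. Finally, $\mu_2(\vartheta_k)=0$ for $\theta=\theta_0$, and $\mu_2(\vartheta_k)=\delta_{ik}$ for $\theta=\theta_i$.
\end{proof}

\section{Weak hypocoercivity via local moments}

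\begin{defn}
For $f,g\in L^2(\mu)$ and $\delta>0$ let
\[
\mathcal B(f,g)=\sum_{i=1}^{d_1}(P_if,\partial_iRP_0g),\qquad
\mathcal H(f)=\|f\|^2-\delta\,\mathcal B(f,f).
\]
For $f\in D(L)$ and $u=RP_0f$ let
\[
\mathcal D(f)=\|\nabla_yf\|^2+\|\nabla u\|^2+\|Gu\|^2 .
\]
\end{defn}

The bilinear form $\mathcal B$ is bounded, because $\|Rh\|_{H^1}^2=(h,Rh)\le\|h\|^2$. The first estimate does not involve the weak Poincaré inequalities.

\begin{prop}\label{prop:lyap}
There is $\delta>0$ such that $\frac12\|f\|^2\le\mathcal H(f)\le2\|f\|^2$ for all $f\in L^2(\mu)$, and
\[
\frac{\dd}{\dd t}\mathcal H(T_tf)\le-\frac\delta2\,\mathcal D(T_tf),\qquad t\ge0,\ f\in D(L).
\]
\end{prop}

\begin{proof}
The first claim holds for all small $\delta$. For the second, it suffices to consider $t=0$. Let $u=RP_0f$ and $N^2=\|\nabla u\|^2+\|Gu\|^2$. Since $P_0f=u-Gu$, we have $(P_0f,-Gu)=N^2$. Summing \eqref{eq:m1} with $h=\partial_iu$ over $i$ and using Lemma \ref{lem:elliptic}, we get
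\[
\mathcal B(Lf,f)\ge N^2-C\|\nabla_yf\|N\ge\tfrac12N^2-C\|\nabla_yf\|^2 .
\]
Next, $w=RP_0Lf$ satisfies $\|w\|_{H^1}^2=(P_0Lf,w)$, so $\|w\|_{H^1}\le C\|\nabla_yf\|$ by \eqref{eq:m0}. Together with \eqref{eq:local} this gives
\[
|\mathcal B(f,Lf)|\le\sum_{i=1}^{d_1}\|P_if\|\,\|\partial_iw\|\le C\|\nabla_yf\|^2 .
\]
By \eqref{eq:diss}, the derivative in question is
\[
2(Lf,f)-\delta\,\mathcal B(Lf,f)-\delta\,\mathcal B(f,Lf)
\le-\bigl(2c_\Sigma^{-1}-C\delta\bigr)\|\nabla_yf\|^2-\tfrac\delta2N^2,
\]
which is at most $-\frac\delta2\mathcal D(f)$ for small $\delta$.
\end{proof}

\begin{prop}\label{prop:wpi}
If \eqref{eq:wpi} holds, then for all bounded $f\in D(L)$ and all $r>0$,
\[
\Var_\mu(f)\le C\bigl(\alpha(r)\,\mathcal D(f)+r\|f\|_\osc^2\bigr).
\]
\end{prop}

\begin{proof}
The inequalities \eqref{eq:wpi} extend to bounded weakly differentiable $g$ with $|\nabla g|\in L^2(\mu_i)$. Indeed, subtract the essential infimum, multiply by a cut-off function and mollify; the values stay in $[0,\|g\|_\osc]$.

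With $u=RP_0f$ we have $f=(f-P_0f)+u-Gu$, and so
\[
\Var_\mu(f)\le3\bigl(\|f-P_0f\|^2+\Var_{\mu_1}(u)+\|Gu\|^2\bigr).
\]
Since $\mu_2(\theta_0)=1$, the bounded operator $I-P_0$ vanishes on functions of $x$ alone. We may thus subtract $\mu_2(f(x,\cdot))$ from $f$ in the first term. The inequality for $\mu_2$, applied for almost every $x$, gives
\[
\|f-P_0f\|^2\le C\int\Var_{\mu_2}(f(x,\cdot))\,\mu_1(\dd x)
\le C\bigl(\alpha_\Psi(r)\|\nabla_yf\|^2+r\|f\|_\osc^2\bigr).
\]
By \eqref{eq:osc}, $\|u\|_\osc\le\|P_0f\|_\osc\le\mu_2(|\theta_0|)\,\|f\|_\osc$. So the inequality for $\mu_1$ gives
\[
\Var_{\mu_1}(u)\le\alpha_\Phi(r)\|\nabla u\|^2+Cr\|f\|_\osc^2 .
\]
As $\alpha\ge1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of $\alpha_\Phi$ and $\alpha_\Psi$ is \cite[Theorem 3.1]{RW}; we recall the argument. Given $r$, choose a ball $U$ with $\mu_i(U^c)\le r$, and let $g_U$ be the mean of $g$ over $U$. By the Poincaré inequality on $U$,
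\[
\Var_{\mu_i}(g)\le\mu_i\bigl((g-g_U)^2\bigr)\le C_U\,\mu_i(|\nabla g|^2)+r\|g\|_\osc^2 .
\]
The least constant in $[1,\infty)$ that can replace $C_U$ is a decreasing function of $r$.

Now take any pair satisfying \eqref{eq:wpi}. Let $f\in D(L)$ be bounded with $\mu(f)=0$. By Theorem \ref{thm:gen}, $f_t=T_tf$ has mean zero and $\|f_t\|_\osc\le\|f\|_\osc$. Propositions \ref{prop:lyap} and \ref{prop:wpi} then yield a constant $c_2>0$ such that
\[
\frac{\dd}{\dd t}\mathcal H(f_t)\le-\frac{c_2}{\alpha(r)}\Bigl(\mathcal H(f_t)-Cr\|f\|_\osc^2\Bigr),\qquad r>0 .
\]
By Gronwall's lemma,
\begin{equation}\label{eq:final}
\Var_\mu(T_tf)\le C\Bigl(\e^{-c_2t/\alpha(r)}\Var_\mu(f)+r\|f\|_\osc^2\Bigr),\qquad t\ge0,\ r>0 .
\end{equation}
This extends to all $f\in L^\infty(\mu)$: subtract $\mu(f)$, and approximate by the functions $n\int_0^{1/n}T_sf\,\dd s\in D(L)$, which have the same mean and no larger oscillation.

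If $c_2t\ge\alpha(r)\log(1/r)$, then $\e^{-c_2t/\alpha(r)}\le r$, and the right-hand side of \eqref{eq:final} is at most $2Cr\|f\|_\osc^2$. Taking the infimum over such $r$ proves \eqref{eq:decay}.
\end{proof}

\section{Applications}

We keep the hypotheses of Theorem \ref{thm:main}.

\subsection{The Kolmogorov and Fokker--Planck equations}

For bounded $u_0$, the mild solution $u(t)=T_tu_0$ of $\partial_tu=Lu$ satisfies $\|u(t)-\mu(u_0)\|^2\le c_1\xi(t)\|u_0\|_\osc^2$. If $\alpha$ is bounded, letting $r\to0$ in \eqref{eq:final} gives exponential convergence for all $u_0\in L^2(\mu)$.

Replacing $Q$ by $-Q$ turns $L$ into $S+A$. The closure of $S+A$ is then m-dissipative, and by \eqref{eq:form} it is contained in the dissipative operator $L^*$. So the two coincide, and Theorem \ref{thm:main} applies to $(T_t^*)_{t\ge0}$. Let $\varrho$ be the Lebesgue density of $\mu$ and let $u_0/\varrho$ be bounded. Then $u(t)=\varrho\,T_t^*(u_0/\varrho)$ is a distributional solution of
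\[
\partial_tu=\dv_y\bigl(\Sigma(\nabla_yu+u\nabla\Psi)\bigr)-Q\nabla\Psi\cdot\nabla_xu+Q^*\nabla\Phi\cdot\nabla_yu,
\]
and, with the constants belonging to $-Q$,
\[
\Bigl\|u(t)-\varrho\int_Eu_0\,\dd z\Bigr\|_{L^2(\varrho^{-1}\dd z)}^2\le c_1\,\xi(t)\,\|u_0/\varrho\|_\osc^2 .
\]

\subsection{The stochastic differential equation}

Under its own hypotheses, \cite[Section 5.3]{BG} constructs a weak solution of \eqref{eq:sde} whose transition semigroup $(p_t)_{t\ge0}$ is a version of $(T_t)_{t\ge0}$. For this process we obtain $\|p_tf-\mu(f)\|^2\le c_1\xi(t)\|f\|_\osc^2$ for all bounded measurable $f$, now with the rate \eqref{eq:xi}.

\end{document}
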